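\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\N{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lg}{\operatorname{lg}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cond}[prop]{Condition}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{Rates and limit distributions for Cross Validation of misspecified Kriging models with random observation points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a stationary Gaussian process observed at $n$ independent uniform points of a growing cube, Cross Validation is known to minimize the integrated square prediction error over a smooth misspecified covariance model, up to an $o_p(1)$ term. We determine the size of this term, which we call the regret. We first prove a non-asymptotic oracle inequality, in which the observed field is subject only to a moment condition and the model may be any compact family of summably decaying covariance functions. For H\"older parametric families the regret is $O(n^{-1/2})$ in every $L^q$, and no selection rule does better in this generality. For a stationary ergodic field and a regular optimal parameter, we show that $n$ times the regret converges in distribution to a weighted sum of chi-square variables. For Gaussian fields, we also prove that the Cross Validation and Maximum Likelihood estimators are asymptotically normal. The main tool is a decay estimate for Kriging weights that allows for clusters of observation points.
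\end{abstract}

\section{Introduction}

A Kriging predictor is built from a covariance function and a noise variance. In practice these are selected within a model, most often by Maximum Likelihood (ML) or by leave-one-out Cross Validation (CV). When the model does not contain the true covariance structure, the two methods have different targets, and one wants to know how well the selected model predicts.

Bachoc \cite{B18} studies this question for $n$ independent uniform observation points in $[0,n^{1/d}]^d$. With $E_{n,\theta}$ the integrated square prediction error under the parameter $\theta\in\Theta\subset\RR^p$, his main theorem states that
\begin{equation}\label{eq:source}
E_{n,\hat\theta_{CV}}=\inf_{\theta\in\Theta}E_{n,\theta}+o_p(1).
\end{equation}
The field is assumed to be stationary and Gaussian, all covariance functions decay like $|t|^{-d-1}$, and the model has $p+1$ derivatives in $\theta$. No rate is given. The relaxation of the smoothness assumption and the asymptotic distributions of the estimators are left there as open problems.

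Increasing-domain limit distributions are known for well-specified models when the observation points are separated by a fixed minimal distance. Asymptotic normality of ML and CV is proved in \cite{B14} for Gaussian processes and in \cite{BBFK} for transformed Gaussian processes, and Wasserstein bounds for CV are given in \cite{BF}. Independent points have no minimal distance, and the norms of their covariance matrices are unbounded. Random points are allowed in the recent analysis of ML in \cite{QBL}, which concerns a fixed domain.

Outside spatial statistics, the accuracy of CV has been analyzed through algorithmic stability \cite{BE,Bayle,AV}, and for ridge and kernel ridge regression under assumptions on the feature vectors \cite{Patil,MS}. In the present regime, a single observation changes nearby predictions by an amount of order one, so that uniform stability bounds do not vanish. A chi-square limit for the regret of a data-driven bandwidth in kernel smoothing goes back to \cite{HHM}, and Theorem \ref{th:law} below is a counterpart of that result. To our knowledge, no rate or limit distribution was available for the remainder in \eqref{eq:source}.

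We improve \eqref{eq:source} in three ways.
\begin{itemize}
\item Theorem \ref{th:oracle} is a non-asymptotic oracle inequality. It gives the rate $n^{-1/2}$ under the assumptions of \cite{B18}, and in fact without Gaussianity, stationarity or weak dependence of the field, and without differentiability in $\theta$. It also covers infinite-dimensional models. Proposition \ref{pr:lower} shows that the rate is optimal in this generality.
\item Theorem \ref{th:law} gives the rate $1/n$ and the limit distribution of the remainder when the optimal parameter is regular. Ergodicity is the only assumption on the dependence of the field.
\item Theorem \ref{th:normal} gives the asymptotic normality of CV and ML in the setting of \cite{B18}, again at a regular optimal parameter.
\end{itemize}

On the technical side, we prove that Kriging weights decay at a summable rate, with a prefactor that is polynomial in a local measure of crowding. For separated points, estimates of this kind go back to Jaffard \cite{J} and are used in \cite{BBFK}. Our proof relies on conjugation by a weight, as in \cite{CT}, and on the IMS localization identity \cite{CFKS}. The estimate lets us work conditionally on the field and add the observations one at a time, following the martingale method of geometric probability \cite{PY}. The exchangeability argument that links CV to the prediction error is that of \cite{B18}.

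Section \ref{sec:context} introduces the setting and Section \ref{sec:results} states the results. Section \ref{sec:example} applies them to a Mat\'ern example, and Section \ref{sec:discussion} discusses their limits. The proofs are in the appendix.

\section{Context}\label{sec:context}

\subsection{Presentation and notation for the covariance model}

Let $Y$ be a jointly measurable real random field on $\RR^d$, possibly deterministic. We observe $y_i=Y(X_i)+\epsilon_i$ for $i=1,\dots,n$. The model is a family $\{(K_\theta,\delta_\theta),\theta\in\Theta\}$, where $K_\theta$ is a Borel covariance function on $\RR^d\times\RR^d$ and $\delta_\theta>0$. It need not be related to the distribution of $Y$. Let $R_\theta=(K_\theta(X_i,X_j))_{i,j}+\delta_\theta I_n$ and $r_\theta(t)=(K_\theta(t,X_i))_i$. The predictor at $t$, and the predictive variance of a noisy observation at $t$, are
\[
\hat y_\theta(t)=r_\theta(t)^\top R_\theta^{-1}y,\qquad
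v_\theta(t)=\delta_\theta+K_\theta(t,t)-r_\theta(t)^\top R_\theta^{-1}r_\theta(t).
\]
We write $|t|=\max_i|t_i|$, $\jb{t}=1+|t|$ and $W_n=[0,n^{1/d}]^d$. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $\Rightarrow$ denotes convergence in distribution.

\subsection{Maximum Likelihood and Cross Validation estimators}

Let $\hat y_{i,\theta}$ and $v_{i,\theta}$ be the predictor and predictive variance at $X_i$, computed without the $i$-th observation. Let $\Phi$ be either the square loss $\Phi(e,v)=e^2$ or the logarithmic loss $\Phi(e,v)=e^2/v+\log v$. Unless specified, our results hold for both. The estimators $\hat\theta_{ML}$ and $\hat\theta_{CV}$ are arbitrary measurable minimizers of
\[
L_\theta=\frac1n\left(\log\det R_\theta+y^\top R_\theta^{-1}y\right)
\qquad\text{and}\qquad
CV_\theta=\frac1n\sum_{i=1}^n\Phi(y_i-\hat y_{i,\theta},v_{i,\theta}).
\]

\subsection{Random spatial sampling}

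Throughout, $B\ge2$, $b\geq 0$ and $\eta\in(0,1]$ are given, and $\psi(t)=\jb{t}^{-d-\eta}$.

\begin{cond}\label{c:design}
The points $X_i$ are i.i.d.\ with a density $f_n\le B/n$ on $\RR^d$. The errors $\epsilon_i$ are i.i.d.\ with a distribution $\nu$ of mean $0$ and variance $\delta_0\ge0$. The field, the points and the errors are independent.
\end{cond}

The risk of $\theta$ and the regret of CV are the random variables
\[
\cE_{n,\theta}=\iint\Phi\big(Y(t)+\epsilon-\hat y_\theta(t),v_\theta(t)\big)\,\nu(d\epsilon)f_n(t)\,dt,
\qquad
\cR_n=\cE_{n,\hat\theta_{CV}}-\inf_{\theta\in\Theta}\cE_{n,\theta}.
\]
For the square loss, $\cE_{n,\theta}=E_{n,\theta}+\delta_0$ with $E_{n,\theta}=\int(\hat y_\theta-Y)^2f_n$. If moreover $f_n$ is uniform on $W_n$, then $\cR_n$ is exactly the remainder in \eqref{eq:source}.

\section{Asymptotic optimality results}\label{sec:results}

\subsection{Technical assumptions}

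\begin{cond}\label{c:field}
For all $q\ge2$ and $t\in\RR^d$, $\|Y(t)\|_q\le Bq^b$ and $\|\epsilon_1\|_q\le Bq^b$.
\end{cond}

\begin{cond}\label{c:model}
For all $\theta,s,t$, we have $|K_\theta(s,t)|\le B\psi(s-t)$ and $1/B\le\delta_\theta\le B$. The set $\Theta$ is compact for the pseudo-distance
\[
\rho(\theta,\theta')=|\delta_\theta-\delta_{\theta'}|+\sup_{s,t}\frac{|K_\theta(s,t)-K_{\theta'}(s,t)|}{\psi(s-t)}.
\]
\end{cond}

The assumptions of \cite{B18} imply these conditions with $b=1/2$, $\eta=1$ and $\rho(\theta,\theta')\le B|\theta-\theta'|$, for $B$ large enough. We let $N(u)$ be the smallest number of closed $\rho$-balls of radius $u$ that cover $\Theta$.

\subsection{Oracle inequality for Cross Validation}

\begin{theo}\label{th:oracle}
There is a constant $k$, depending only on $(d,\eta,b)$, such that under Conditions \ref{c:design}, \ref{c:field} and \ref{c:model}, for all $n\ge2$, $q\ge2$ and $u_0\in(0,1]$,
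\[
\|\cR_n\|_q\le2\Big\|\sup_{\theta\in\Theta}|CV_\theta-\cE_{n,\theta}|\Big\|_q
\le(Bq)^k\left\{u_0+\frac1{\sqrt n}\int_{u_0}^{4B}\big(1+\log N(u)\big)^k\,du\right\}.
\]
\end{theo}

\begin{cor}\label{cor}
Under the same conditions, the following hold for every $q\geq 2$.
\begin{itemize}
\item[i)] If $B$ and the model do not depend on $n$, then $\|\cR_n\|_q\to0$. If in addition $\log N(u)=O(u^{-a})$ for some $a>0$, then $\|\cR_n\|_q=O(n^{-1/(2+2ak)})$.
\item[ii)] If $\Theta\subset[-B,B]^p$ and $\rho(\theta,\theta')\le B|\theta-\theta'|^\gamma$ for some $\gamma>0$, then $\|\cR_n\|_q\le C(Bq)^{k+2}n^{-1/2}$, where $C$ depends only on $(p,\gamma,k)$.
\end{itemize}
\end{cor}

By i), continuity in $\theta$ with respect to $\rho$ can replace the $p+1$ derivatives used for \eqref{eq:source}, and nonparametric models are allowed. By ii), the remainder in \eqref{eq:source} is $O(n^{-1/2})$ in every $L^q$. As the dependence on $B$ is polynomial, the regret still vanishes when $B=n^c$ with $c>0$ small enough. This allows a noise parameter $\delta_\theta$ tending to zero, or a diverging number of points per unit volume.

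The rate in ii) cannot be improved under these conditions, by CV or by any other rule.

\begin{prop}\label{pr:lower}
Let $n^{1/d}$ be an integer, $f_n$ be uniform on $W_n$, $\nu=\N(0,1)$ and $Y\equiv\mu$ with $\mu\in[0,2]$. Let $\Theta=\{0,1\}$, $\delta_\theta=1$ and $K_\theta(s,t)=\theta\,\mathbf 1_{\lfloor s\rfloor=\lfloor t\rfloor}$, with coordinatewise integer parts. There is $c>0$ such that, for all large such $n$ and every $\Theta$-valued function $\hat\theta$ of $(X,y)$,
\[
\sup_{\mu\in[0,2]}\PP_\mu\Big(E_{n,\hat\theta}-\min_{\theta}E_{n,\theta}\ge n^{-1/2}\Big)\ge c.
\]
\end{prop}

\subsection{Limit distribution of the regret}

The lower bound comes from a tie between two distant parameters. We now consider the case where there is no such tie.

\begin{cond}\label{c:smooth}
Conditions \ref{c:design}, \ref{c:field} and \ref{c:model} hold with $f_n$ uniform on $W_n$, and $B$, $Y$, $\nu$ and the model do not depend on $n$. The field $Y$ is stationary and ergodic. The set $\Theta$ is a compact box in $\RR^p$, and $K_\theta(s,t)=K_\theta(s-t)$. The functions $\theta\mapsto K_\theta(t)$ and $\theta\mapsto\delta_\theta$ are of class $C^2$, with partial derivatives of orders one and two bounded by $B\psi(t)$ and $B$ respectively.
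\end{cond}

Under this condition, $\EE(\cE_{n,\theta})$ and $\EE(CV_\theta)$ converge in $C^2(\Theta)$ to the same function $\cE_\infty$, and $\EE(L_\theta)$ converges to a function $L_\infty$ (Lemma \ref{l:lln}). We say that a function has a \emph{regular minimum} at $\theta^*$ if $\theta^*$ is its only minimizer, is interior to $\Theta$, and the Hessian at $\theta^*$ is positive definite.

\begin{theo}\label{th:law}
Assume Condition \ref{c:smooth}, and that $\cE_\infty$ has a regular minimum at $\theta^*$ with Hessian $H$. Then the limit $\Sigma=\lim_n n\cov(\nabla CV_{\theta^*}-\nabla\cE_{n,\theta^*})$ exists. If $\tilde\theta_n$ is a measurable minimizer of $\cE_{n,\theta}$ and $U\sim\N(0,\Sigma)$, then
\[
\sqrt n\,(\hat\theta_{CV}-\tilde\theta_n)\Rightarrow H^{-1}U
\qquad\text{and}\qquad
n\,\cR_n\Rightarrow\tfrac12\,U^\top H^{-1}U.
\]
\end{theo}

The theorem applies to non-Gaussian fields and to fields with long memory. The reason is that $CV_\theta$ and $\cE_{n,\theta}$ have almost the same conditional mean given $Y$, so that slow fluctuations of the field cancel in their difference.

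The next proposition gives explicit conditions under which $\Sigma$ is nondegenerate, so that $1/n$ is the exact order, and under which the minimum is regular. Let $\kappa_\theta(t)=K_\theta(t)/(K_\theta(0)+\delta_\theta)$.

\begin{prop}\label{pr:nondeg}
Assume Condition \ref{c:smooth} and take the square loss. Let $\theta^*$ be an interior point of $\Theta$ at which the $p$ functions $\partial\kappa_\theta/\partial\theta_j$ are linearly independent in $L^2(\RR^d)$.
\begin{itemize}
\item[i)] If $\nu$ has no atom and $Y$ has an almost everywhere positive spectral density, then the matrix $\Sigma$ at $\theta^*$ is positive definite.
\item[ii)] Suppose that $Y$ is centered with covariance function $K_0$, that $(K_0,\delta_0)$ is a positive multiple of $(K_{\theta^*},\delta_{\theta^*})$, and that $\kappa_\theta\ne\kappa_{\theta^*}$ in $L^2(\RR^d)$ for $\theta\ne\theta^*$. Then $\cE_\infty$ has a regular minimum at $\theta^*$.
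\end{itemize}
\end{prop}

\subsection{Asymptotic normality of the estimators}

\begin{theo}\label{th:normal}
Assume Condition \ref{c:smooth}, with $Y$ centered and Gaussian, having a continuous and integrable covariance function $K_0$. Let $(C_n,C_\infty,\hat\theta)$ be either $(CV,\cE_\infty,\hat\theta_{CV})$ or $(L,L_\infty,\hat\theta_{ML})$. Suppose that $C_\infty$ has a regular minimum at $\theta^*$ with Hessian $H$, and let $\theta_n^*$ be any minimizer of $\EE(C_n)$. Then $\theta_n^*\to\theta^*$, the limit $\Gamma=\lim_n n\cov(\nabla C_n(\theta^*))$ exists, and
\[
\sqrt n\,(\hat\theta-\theta_n^*)\Rightarrow\N(0,H^{-1}\Gamma H^{-1}).
\]
\end{theo}

Ergodicity is automatic here, because $Y$ is Gaussian with a spectral density. In the well-specified case, the true parameter minimizes $\EE(C_n)$ for every $n$ and can be taken as $\theta_n^*$. The same is true of $\theta^*$ for CV with the square loss, in the situation of Proposition \ref{pr:nondeg} ii).

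\section{A Mat\'ern example}\label{sec:example}

Consider the misspecified experiment simulated in \cite{B18}. There $d=1$, the errors are Gaussian with $\delta_0=0.25^2$, and $Y$ is a Mat\'ern Gaussian process with variance $1$, correlation length $3$ and smoothness $10$. The model has the correct smoothness and the incorrect noise variance $0.1^2$. The variance and correlation length $\theta=(\sigma^2,l)$ range over $[0.1^2,10^2]\times[0.2,10]$.

Condition \ref{c:smooth} holds, and $(K_0,\delta_0)$ is proportional to the model at $\theta^*=(0.16,3)$. The continuous function $\kappa_\theta$ determines $\sigma^2$ through its value at $0$, and then determines $l$. Its derivative in $\sigma^2$ is nonzero at $t=0$, whereas its derivative in $l$ vanishes at $t=0$ but not identically. Both parts of Proposition \ref{pr:nondeg} therefore apply. With the square loss, $\sqrt n(\hat\theta_{CV}-\theta^*)$ is asymptotically centered normal, and $n(E_{n,\hat\theta_{CV}}-\inf_\theta E_{n,\theta})$ converges in distribution to a combination, with positive weights, of two independent $\chi^2_1$ variables.

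\section{Discussion}\label{sec:discussion}

With independent observation points, the optimality of CV for prediction requires essentially no structure from the observed field. For parametric models, the regret is at most of order $n^{-1/2}$, and of order $1/n$ at a regular optimum.

Some questions remain. We have not optimized the exponent $k$, so we do not claim that the nonparametric rate in Corollary \ref{cor} is sharp, and the cases of a fixed domain or of $\delta_\theta=0$ are not covered. Proposition \ref{pr:lower} concerns the class of Theorem \ref{th:oracle}, and its example lies outside the smaller class of \cite{B18}. In Theorem \ref{th:normal}, we do not claim that $\theta_n^*$ can always be replaced by $\theta^*$, since it includes boundary effects. Finally, our logarithmic risk scores the prediction of a noisy observation, and thus differs from the Kullback--Leibler criterion for $Y(t)$ proposed at the end of \cite{B18}.

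\appendix

\section{Proofs}

\subsection{Notation}

The constants $C,k<\infty$ and the exponent $\beta\in(d,d+\eta)$ may change from line to line: finitely many times, $C$ and $k$ are increased and $\beta$ is decreased. For Theorem \ref{th:oracle} they depend only on $(d,\eta,b)$. Under Condition \ref{c:smooth} they may depend on the model and on the laws of $Y$ and $\epsilon_1$, but never on $n$, $q$, $\theta$ or the observations.

We view all quantities as functions of $\theta$ and drop this index. For Theorem \ref{th:oracle} and Proposition \ref{pr:lower}, $\|h\|_*$ is $\sup|h|$ plus the $\rho$-Lipschitz constant of $h$. Under Condition \ref{c:smooth} it is the $C^2(\Theta)$ norm. In both cases,
\[
\|hh'\|_*\le C\|h\|_*\|h'\|_*,\qquad\|K(s,t)\|_*\le CB\psi(s-t),\qquad\|\delta^{\pm1}\|_*\le B^k.
\]
A linear form $\lambda$ is \emph{admissible} if $|\lambda h|\le\|h\|_*$ and $\lambda h$ is a finite linear combination of values of $h$ (or of its derivatives, in the $C^2$ case).

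An observation is a pair $z=(x,\epsilon)$, with value $y_x=Y(x)+\epsilon$, and similarly $z'=(x',\epsilon')$. A \emph{configuration} $\xi$ is a locally finite set of observations at distinct locations, and we also write $x\in\xi$ for these locations. Let $Z_i=(X_i,\epsilon_i)$, let $P_n$ be its law, and let $\xi_j=\{Z_1,\dots,Z_j\}$. For finite $\xi$, let $R$ and $r(t)$ be built from $\xi$, let $w(t)=R^{-1}r(t)$, and set
\[
g(s,t;\xi)=\frac{K(s,t)-r(s)^\top w(t)}{\delta},\qquad m(t;\xi)=\sum_{x\in\xi}w_x(t)y_x,\qquad v(t;\xi)=\delta\,(1+g(t,t;\xi)),
\]
\[
\ell(z;\xi)=\Phi\big(y_x-m(x;\xi),v(x;\xi)\big).
\]
Since $\delta g$ is the conditional covariance under the model, $g$ is symmetric, $g(t,t)\ge0$ and $|g|\le B^2$. The equation $Rw(t)=r(t)$ gives $g(x,t)=w_x(t)$ for $x\in\xi$. We write $D_zF(\xi)=F(\xi\cup z)-F(\xi)$.

With $\Lg(t)=\log^{b+1}(e+|t|)$, the crowding of $\xi$ around $t$ is
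\[
M_t(\xi)=B+\sup_{u\in\RR^d}\frac1{\Lg(u-t)}\sum_{x\in\xi,\ |x-u|\le1/2}(1+|y_x|).
\]
It increases with $\xi$. As $M_t\ge B\ge2$, constants and powers of $B$ can be absorbed into powers of $M_t$. From $\Lg(s+t)\le C\Lg(s)\Lg(t)$, and by averaging over unit cubes, we get
\begin{equation}\label{eq:M}
M_s\le CM_t\Lg(s-t),\qquad
\sum_{x\in\xi}(1+|y_x|)h(x)\le CM_t\int h(u)\Lg(u-t)\,du,
\end{equation}
for any $h\ge0$ such that $h(x)\le Ch(u)$ whenever $|x-u|\le1/2$.

We use the following classical results.
\begin{itemize}
\item Martingale differences satisfy $\|\sum d_i\|_q\le(q-1)(\sum\|d_i\|_q^2)^{1/2}$ for $q\ge2$ \cite{Bu}.
\item If a martingale difference array satisfies $n^{-1}\sum_i\EE(d_i^2|\mathcal F_{i-1})\to\sigma^2$ in probability, with $\sigma^2$ constant, and $n^{-2}\sum_i\EE d_i^4\to0$, then $n^{-1/2}\sum_i d_i\Rightarrow\N(0,\sigma^2)$ \cite[Ch.~3]{HH}.
\item A variable $V$ in the second Gaussian chaos satisfies $\|V\|_q\le(q-1)\|V\|_2$ for $q\geq 2$, and can be written $\sum a_j(G_j^2-1)$ with i.i.d.\ standard normal $G_j$ \cite[Ch.~5--6]{Ja}.
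\end{itemize}
The technical results of Section \ref{sec:tech} do not depend on Sections \ref{sec:proof1} and \ref{sec:proof2}.

\subsection{Proofs for the oracle inequality}\label{sec:proof1}

Define
\[
S^{cv}(\xi)=\sum_{z\in\xi}\ell(z;\xi\setminus z),\qquad S^{r}(\xi)=n\int\ell(z;\xi)P_n(dz),\qquad S^{ml}(\xi)=\log\det R+y^\top R^{-1}y.
\]
At $\xi=\xi_n$, these equal $nCV$, $n\cE_n$ and $nL$. Their increments $\Delta(z;\xi)=D_zS(\xi)$ are
\begin{equation}\label{eq:Delta}
\Delta^{cv}=\ell(z;\xi)+\sum_{z'\in\xi}D_z\ell(z';\xi\setminus z'),\qquad
\Delta^r=n\int D_z\ell(z';\xi)P_n(dz'),\qquad
\Delta^{ml}=\ell(z;\xi).
\end{equation}
The last identity is the Schur complement formula, and $\ell$ is always taken with the logarithmic loss when ML is concerned.

\begin{lem}\label{l:conc}
For $S\in\{S^{cv},S^r,S^{ml}\}$, admissible $\lambda$ and $q\ge2$,
\[
\|\lambda S(\xi_n)-\EE(\lambda S(\xi_n)|Y)\|_q\le(Bq)^k\sqrt n,\qquad
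\|\EE(\lambda S^{cv}(\xi_n)-\lambda S^r(\xi_n)|Y)\|_q\le(Bq)^k.
\]
\end{lem}

\begin{proof}
Let $j\le n$, and let $z$ have a fixed location and an independent error. Lemma \ref{l:add} and \eqref{eq:M} bound $\|\Delta^{cv}(z;\xi_j)\|_*$ and $\|\Delta^{ml}(z;\xi_j)\|_*$ by $M_x(\xi_j\cup z)^k$. They also give
\[
\|\Delta^r(z;\xi_j)\|_*\le B\iint M_{x'}(\xi_j\cup\{z,z'\})^k\jb{x-x'}^{-\beta}\,\nu(d\epsilon')\,dx'.
\]
By Lemma \ref{l:mom} and Minkowski's inequality, in the three cases,
\begin{equation}\label{eq:Dmom}
\big\|\,\|\Delta(z;\xi_j)\|_*\big\|_q\le(Bq)^k.
\end{equation}
Let $\mathcal F_i=\sigma(Y,Z_1,\dots,Z_i)$ and $\Delta_i=\Delta(Z_i;\xi_n\setminus Z_i)$. Since $S(\xi_n)-\Delta_i$ does not involve $Z_i$, the martingale differences of $\lambda S(\xi_n)$ are
\begin{equation}\label{eq:di}
d_i=\EE(\lambda\Delta_i|\mathcal F_i)-\EE(\lambda\Delta_i|\mathcal F_{i-1}).
\end{equation}
The first bound follows from \eqref{eq:Dmom} and Burkholder's inequality. By exchangeability, $\EE(\lambda S^{cv}(\xi_n)|Y)=\EE(\lambda S^r(\xi_{n-1})|Y)$. The second conditional expectation in the lemma is thus $-\EE(\lambda\Delta^r(Z_n;\xi_{n-1})|Y)$, and \eqref{eq:Dmom} applies.
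\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oracle}]
Let $G=CV-\cE_n$. Since $\hat\theta_{CV}$ minimizes $CV$, we have $0\le\cR_n\le2\sup|G|$. Lemma \ref{l:conc}, applied to evaluations and to difference quotients, gives
\[
\|G_\theta\|_q\le(Bq)^kn^{-1/2},\qquad\|G_\theta-G_{\theta'}\|_q\le(Bq)^kn^{-1/2}\rho(\theta,\theta').
\]
Lemmas \ref{l:mom} and \ref{l:add} also give $\|\,\|G\|_*\|_q\le(Bq)^k$. The diameter of $\Theta$ is at most $4B$. Apply Lemma \ref{l:chain} with $u_j=4B2^{-j}$ and with $J$ the largest integer such that $u_{J+1}\ge u_0$, the latter being the number in the statement of the theorem. Replacing $\theta$ by its nearest point in $\Theta_J$ changes $G_\theta$ by at most $u_J\|G\|_*\le4u_0\|G\|_*$. Since $N$ is nonincreasing, the sum in Lemma \ref{l:chain} is at most twice the integral in the theorem. This integral is at least $1$, so it also absorbs the term $\|G_{\theta_0}\|_q$. Increasing $k$ concludes the proof.
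\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For i), let $n\to\infty$ and then $u_0\to0$. For the rate, take $u_0=n^{-1/(2+2ak)}$. For ii), we have $N(u)\le(C+CB(B/u)^{1/\gamma})^p$, so the integral over $(0,4B)$ is at most $CB^2$. Let $u_0\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Conditions \ref{c:design}, \ref{c:field} and \ref{c:model} hold uniformly in $n$ and $\mu$. We have $\hat y_0=0$. On a unit cell containing $N_1$ points, $\hat y_1$ is the sum of their values divided by $N_1+1$, and $N_1$ is binomial with parameters $(n,1/n)$. With $\bar m=\int\hat y_1f_n$,
\[
G(\mu):=E_{n,1}-E_{n,0}=\int\hat y_1^2f_n-2\mu\bar m,\qquad
\EE_\mu G(\mu)=\EE\frac{N_1}{(N_1+1)^2}-\mu^2\Big(1-\EE\frac1{(N_1+1)^2}\Big).
\]
The mean vanishes at some $\mu_n\in(0,1]$, and $\mu_n$ has a positive limit. Under $\PP_{\mu_n}$, Lemma \ref{l:conc} gives $G(\mu_n)=O_p(n^{-1/2})$. Its proof applies to $n\bar m$ as well, because $m$ satisfies the same bounds as $\ell$ in Lemma \ref{l:add}. Hence $\bar m$ converges in probability to $\lim\mu_n\EE(N_1/(N_1+1))>0$.

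Let $\mu_\pm=\mu_n\pm h/\sqrt n$. As functions of the data, $G(\mu_\pm)=G(\mu_n)\mp2h\bar m/\sqrt n$. For a large fixed $h$ and all large $n$, the event
\[
A=\{G(\mu_+)\le-n^{-1/2},\ G(\mu_-)\ge n^{-1/2}\}
\]
thus has $\PP_{\mu_n}$-probability at least $1/2$. One of the events $A_+=A\cap\{\hat\theta=0\}$ and $A_-=A\cap\{\hat\theta=1\}$ has probability at least $1/4$. On $A_\pm$, the regret under $\mu_\pm$ is at least $n^{-1/2}$. As in Le Cam's two-point method, the Cauchy--Schwarz inequality for the Gaussian likelihood ratio gives $\PP_{\mu_n}(A_\pm)^2\le e^{h^2}\PP_{\mu_\pm}(A_\pm)$. We can take $c=e^{-h^2}/16$.
\end{proof}

\subsection{Proofs for the limit distributions}\label{sec:proof2}

Condition \ref{c:smooth} holds in this section. Let $\Pi$ be a Poisson process of observations with arrival times, independent of $Y$, with intensity $dx\,\nu(d\epsilon)\,d\tau$ on $\RR^d\times\RR\times[0,\infty)$. Let $\Pi_\tau$ be the configuration of the observations that have arrived by time $\tau$. We realize $Z_1,Z_2,\dots$ as the observations located in $W_n$, in order of arrival. An independent copy $\Pi'$ defines $\Pi'_\tau$ and $\xi_j'$, and $\EE'$ denotes integration over $\Pi'$ only. Let $z_0=(0,\epsilon_0)$, with an independent error $\epsilon_0$.

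Since $Y$ is ergodic and $\Pi$ is mixing, $(Y,\Pi)$ is ergodic under spatial translations. Averages over $W_n$ of integrable stationary functionals therefore converge in $L^1$ to their means. By approximation with simple functions, this also holds for functionals with values in the separable space $C^2(\Theta)$.

Let $\Delta_\infty$ be given by \eqref{eq:Delta} with $nP_n(dz')$ replaced by $dx'\,\nu(d\epsilon')$ on the whole space. By Lemmas \ref{l:mom} and \ref{l:add}, it is defined on Poisson configurations and satisfies \eqref{eq:Dmom} there.

\begin{lem}\label{l:couple}
Let $j/n\to\tau$ and $j'/n\to\tau'$, with $j+j'\le n$. Let $\xi=\xi_j\cup\xi'_{j'}$ and $\bar\xi=\Pi_\tau\cup\Pi'_{\tau'}$, and let $z\sim P_n$ be independent of $(Y,\Pi,\Pi')$. Then $\|\ell(z;\xi)-\ell(z;\bar\xi)\|_*$ and $\|\Delta(z;\xi)-\Delta_\infty(z;\bar\xi)\|_*$ tend to $0$ in every $L^q$.
\end{lem}

\begin{proof}
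Translate everything so that $z$ is located at $0$. This does not change the law of $(Y,\Pi,\Pi')$. The arrival times of $Z_j$ and $Z'_{j'}$ converge in probability to $\tau$ and $\tau'$. Hence, for each fixed $r$, the following hold with probability tending to one: $\xi\subset\zeta:=\Pi_2\cup\Pi_2'$, the translated window contains $[-r,r]^d$, and $\xi$ agrees with $\bar\xi$ on $[-r,r]^d$.

Fix now a realization of $(Y,\Pi,\Pi',z)$. Consider any subsets of $\zeta$ that agree with $\bar\xi$ on $[-r,r]^d$, and any windows containing this cube, with $r\to\infty$. By Lemma \ref{l:add}, each summand and integrand in \eqref{eq:Delta} converges to its value at $\bar\xi$. It is also dominated by $M_{x'}(\zeta\cup\{z,z'\})^k\jb{x'}^{-\beta}$. Almost surely, this bound is summable over $z'\in\zeta$ and integrable in $z'$. By dominated convergence, the two differences in the lemma tend to $0$ as $r\to\infty$, uniformly over such subsets and windows.

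The two steps together give convergence in probability. The moment bounds \eqref{eq:Dmom}, which also hold for $\ell$, give convergence in $L^q$.
\end{proof}

\begin{lem}\label{l:lln}
Let $\cE_\infty=\EE\,\ell(z_0;\Pi_1)$ and, with the logarithmic loss, $L_\infty=\int_0^1\EE\,\ell(z_0;\Pi_\tau)\,d\tau$. Then $\EE\|\cE_n-\cE_\infty\|_*\to0$, $\|\EE(CV)-\cE_\infty\|_*\to0$ and $\|\EE(L)-L_\infty\|_*\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:couple}, $\cE_n$ can be replaced by $\int\ell(z;\Pi_1)P_n(dz)$, to which the ergodic theorem applies. With $z\sim P_n$ independent, we have $\EE(CV)=\EE\,\ell(z;\xi_{n-1})$ and $\EE(L)=n^{-1}\sum_{j<n}\EE\,\ell(z;\xi_j)$. Lemma \ref{l:couple} and dominated convergence in $\tau$ give the other two limits.
\end{proof}

\begin{lem}\label{l:clt}
Let $S$ be $S^{cv}-S^r$, $S^{cv}$ or $S^{ml}$, with corresponding increment $\Delta$, and let $\lambda$ be admissible. Set
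\[
V_n=\frac{\lambda S(\xi_n)-\EE(\lambda S(\xi_n)|Y)}{\sqrt n},\qquad
\sigma^2=\int_0^1\var\Big(\EE\big[\lambda\Delta_\infty(z_0;\Pi_1)\,\big|\,Y,\epsilon_0,(\Pi_{\tau'})_{\tau'\le\tau}\big]\Big)d\tau.
\]
Then $\EE V_n^2\to\sigma^2$, and $\EE(e^{\mathrm itV_n}|Y)\to e^{-t^2\sigma^2/2}$ in probability for every real $t$.
\end{lem}

\begin{proof}
Let $h_{n,i}(z)=\EE'\lambda\Delta(z;\xi_{i-1}\cup\xi'_{n-i})$ and $h_\tau(z)=\EE'\lambda\Delta_\infty(z;\Pi_\tau\cup\Pi'_{1-\tau})$. The differences \eqref{eq:di} satisfy
\[
\EE(d_i^2|\mathcal F_{i-1})=\int h_{n,i}^2\,dP_n-\Big(\int h_{n,i}\,dP_n\Big)^2.
\]
Take $i=\lceil\tau n\rceil$ with $\tau\in(0,1)$. Lemma \ref{l:couple} and Jensen's inequality give $\EE\int(h_{n,i}-h_\tau)^2dP_n\to0$. By the ergodic theorem, the last display then converges in $L^1$ to $\var(h_\tau(z_0))$, which is the integrand in $\sigma^2$. Using \eqref{eq:Dmom} and dominated convergence in $\tau$, we obtain $n^{-1}\sum_i\EE(d_i^2|\mathcal F_{i-1})\to\sigma^2$ in $L^1$. In particular $\EE V_n^2\to\sigma^2$. Also, $n^{-2}\sum_i\EE d_i^4\to0$ by \eqref{eq:Dmom}.

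Every subsequence has a further subsequence along which these two convergences hold under the conditional law given $Y$, for almost every $Y$. The martingale central limit theorem applies under this law, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:law}]
We apply Lemma \ref{l:M} with $C_n=CV$ and $\bar C_n=\cE_n$. Assumption (a) is given by Lemma \ref{l:lln}, and (b) by Lemma \ref{l:conc}. Take $S=S^{cv}-S^r$, and let $\lambda$ be a directional derivative at $\theta^*$. By Lemma \ref{l:conc}, $n^{-1/2}\EE(\lambda S(\xi_n)|Y)\to0$ in $L^2$. Lemma \ref{l:clt} and the Cram\'er--Wold device then give the existence of $\Sigma$ and assumption (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:nondeg}]
We use the following observation. The law of $\Pi_1$ with its points in $[-r,r]^d$ removed is the law of $\Pi_1$ conditioned on an event of positive probability. An identity that holds almost surely for $\Pi_1$ thus remains true after this removal. If it involves only $g$ or $\Delta_\infty$, we can let $r\to\infty$, by Lemma \ref{l:add} and the domination in the proof of Lemma \ref{l:couple}. The identity then holds with $\Pi_1$ replaced by the empty configuration. Below, a dot denotes the derivative at $\theta^*$ in a direction $\alpha\ne0$. By assumption, $\dot\kappa\ne0$ in $L^2$.

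i) The existence of $\Sigma$, shown in the previous proof, did not use the regular minimum. Suppose that $\alpha^\top\Sigma\alpha=0$. The conditional expectation in Lemma \ref{l:clt} is then constant for almost every $\tau$. Letting $\tau\uparrow1$, martingale convergence shows that $\dot\Delta_\infty(z_0;\Pi_1)$ is almost surely constant, where $\Delta=\Delta^{cv}-\Delta^r$. By the observation, so is
\[
\dot\Delta_\infty(z_0;\emptyset)=2y_0\int\dot\kappa\,Y-2y_0^2\int\kappa\dot\kappa,\qquad y_0=Y(0)+\epsilon_0.
\]
Given $Y$, the law of $y_0$ has no atom, so $\int\dot\kappa\,Y=0$ almost surely. But this integral has positive variance, because the spectral density is positive almost everywhere. This is a contradiction.

ii) Given any finite set of locations, $m_{\theta^*}$ is the best linear predictor. By Pythagoras' theorem, the excess mean square error of $m_\theta$ at $0$ is the mean of $(m_\theta(0)-m_{\theta^*}(0))^2$. Its noise part is $\delta_0\sum_x(g_\theta-g_{\theta^*})^2(0,x)$. Apply this to $\Pi_1\cap[-r,r]^d$, let $r\to\infty$, and use Fatou's lemma and Mecke's formula \cite[Thm.~4.1]{LP}. We get
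\[
\cE_\infty(\theta)-\cE_\infty(\theta^*)\ge\delta_0\int\EE\big[(g_\theta-g_{\theta^*})^2(0,x;\Pi_1\cup x)\big]dx.
\]
Thus $\theta^*$ is a minimizer, and Fatou's lemma gives $\alpha^\top H\alpha\ge2\delta_0\int\EE[\dot g^2(0,x;\Pi_1\cup x)]dx$. Here $\delta_0>0$. Since $g_\theta(0,x;\{x\})=\kappa_\theta(x)$, the observation shows that the first integral can vanish only if $\kappa_\theta=\kappa_{\theta^*}$ almost everywhere, and the second only if $\dot\kappa=0$ almost everywhere.
\end{proof}

\begin{lem}\label{l:gauss}
Let $Y$ be as in Theorem \ref{th:normal}, $S\in\{S^{cv},S^{ml}\}$, and $V_n'=n^{-1/2}\{\EE(\lambda S(\xi_n)|Y)-\EE\lambda S(\xi_n)\}$. Then $\|V_n'\|_q\le Cq$ uniformly over admissible $\lambda$. For fixed $\lambda$, $\var(V_n')$ has a limit $\sigma'^2$, and $V'_n\Rightarrow\N(0,\sigma'^2)$.
\end{lem}

\begin{proof}
The variable $\EE(\lambda S(\xi_n)|Y)$ equals $\int_{W_n}\EE(\lambda\ell(z;\xi_j)|Y)\,dx$, with $j=n-1$ for CV, and averaged over $0\leq j<n$ for ML. Write $\Phi(e,v)=A(v)e^2+\Phi(0,v)$. With $\iota_s$ the Dirac mass at $s$, let
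\[
\pi=\iota_0-\sum_{x'\in\xi}g(x,x';\xi)\,\iota_{x'-x},\qquad Q_x^\xi=\EE\,\lambda\big(A(v(x;\xi))\,\pi\otimes\pi\big).
\]
The deterministic signed measure $Q_x^\xi$ involves only the law of the locations. Integrating out the errors and the locations gives
\[
\EE(\lambda\ell(z;\xi_j)|Y)=\iint Y(x+s)Y(x+t)\,Q_x^{\xi_j}(ds,dt)+\text{a constant}.
\]

Let $\omega=\iota_0+\jb{s}^{-\beta}ds$, and let the finite measure $\Omega$ be the sum of $\omega\otimes\omega$ and of the image of $\omega$ under $s\mapsto(s,s)$. The first two factorial moment densities of $\xi_j$ and $\Pi_\tau$, $\tau\le1$, are at most $1$. Condition on one or two locations, and use Lemmas \ref{l:mom} and \ref{l:decay} with all values $y_x$ set to zero. This gives $|Q_x^{\xi_j}|\le C\Omega$ and $|Q_x^{\Pi_\tau}|\le C\Omega$. The latter measure does not depend on $x$.

The proof of Lemma \ref{l:couple} applies to $\lambda(A(v)\pi\otimes\pi)$ in total variation norm, since the masses of its atoms converge by Lemma \ref{l:add} and are summably dominated by Lemma \ref{l:decay}. Hence $n^{-1}\int_{W_n}\|Q_x^{\xi_j}-Q^{\Pi_\tau}\|_{TV}\,dx\to0$ when $j/n\to\tau$. Taking densities with respect to $\Omega$, and averaging over $j$ for ML, we obtain
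\[
V_n'=\int I_n\big(q_n(\cdot\,;s,t);s,t\big)\,\Omega(ds,dt),\qquad
I_n(h;s,t)=\frac1{\sqrt n}\int_{W_n}h(x)\{Y(x+s)Y(x+t)-K_0(s-t)\}\,dx.
\]
Here $|q_n|\le C$, and $n^{-1}\int_{W_n}\int|q_n(x;s,t)-q_\infty(s,t)|\,d\Omega\,dx\to0$ for a bounded function $q_\infty$.

By Wick's formula and Young's inequality,
\[
\|I_n(h;s,t)\|_2^2\le\frac2n\int_{\RR^d}K_0^2\int_{W_n}h^2.
\]
Hence $\|V_n'\|_2\le C$, and $\|V_n'\|_q\le Cq$ because $V_n'$ lies in the second chaos. The same bound shows that replacing $q_n$ by $q_\infty$ changes $V_n'$ by $o(1)$ in $L^2$.

After this replacement, $V_n'$ is $n^{-1/2}$ times the integral over $W_n$ of a stationary field with integrable covariance, so its variance converges. Its fourth cumulant is a bounded combination of terms $n^{-2}\int_{W_n^4}\prod_{i=1}^4K_0(x_i-x_{i+1}+s_i)\,dx$, with $x_5=x_1$ and some shifts $s_i$. Each of these is at most $n^{-1}K_0(0)(\int|K_0|)^3$ in absolute value. In the representation $\sum a_j(G_j^2-1)$, the fourth cumulant is $48\sum a_j^4$. Thus $\max_j|a_j|\to0$, and Lindeberg's theorem applies.
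\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
We apply Lemma \ref{l:M} with $\bar C_n=\EE(C_n)$. Assumption (a) is given by Lemma \ref{l:lln}. We have $\sqrt n\,\lambda(C_n-\bar C_n)=V_n+V_n'$, so (b) follows from Lemmas \ref{l:conc} and \ref{l:gauss}. The two terms are uncorrelated, and $V_n'$ is a function of $Y$. By Lemmas \ref{l:clt} and \ref{l:gauss}, the variance of their sum tends to $\sigma^2+\sigma'^2$, and
\[
\EE e^{\mathrm it(V_n+V_n')}=\EE\big[e^{\mathrm itV_n'}\EE(e^{\mathrm itV_n}|Y)\big]\to e^{-t^2(\sigma^2+\sigma'^2)/2}.
\]
Taking directional derivatives at $\theta^*$ for $\lambda$ gives the existence of $\Gamma$ and assumption (c).
\end{proof}

\subsection{Technical results}\label{sec:tech}

\begin{lem}\label{l:mom}
Let $\xi$ be $\xi_j$ with $j\le n$, or a Poisson configuration of intensity at most $2B$ with independent errors, independent of $Y$. Add to it at most two observations with fixed locations and independent errors. Then $\|M_t(\xi)\|_q\le(Bq)^k$ for all $t$ and $q\ge2$.
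\end{lem}

\begin{proof}
For $i\in\mathbb Z^d$, let $N_i$ be the number of points in $t+i+[0,1)^d$, and let $A_i$ be the sum of $1+|y_x|$ over these points. We have $\EE e^{N_i}\le e^{CB}$, so $\|N_i\|_q\le C(B+q)$. Conditioning on the locations and using Minkowski's inequality gives $\|A_i\|_q\le CB^2q^{b+1}$. For $h\ge d+1$, Markov's inequality at the order $q=h\log(e+|i|)$ yields
\[
\PP\big(A_i>CB^2h^{b+1}\Lg(i)\big)\le(e+|i|)^{-h}.
\]
These probabilities sum to at most $Ce^{-h}$. Since $M_t\le B+C\sup_iA_i/\Lg(i)$, we get $\PP(M_t>CB^2h^{b+1})\le Ce^{-h}$, and the lemma follows by integration.
\end{proof}

\begin{lem}\label{l:decay}
For every finite configuration $\xi$ and all $s,t\in\RR^d$, $\|g(s,t;\xi)\|_*\le M_t(\xi)^k\jb{s-t}^{-\beta}$.
\end{lem}

\begin{proof}
\emph{Step 1: a weighted bound for the Kriging weights.} Fix $\theta$ and $t$. Let $\sigma=(d+\eta)/2$, and let $L\ge1$ be chosen below. Put $a(x)=L+|x-t|$, $\phi_x=a(x)^\sigma$ and $u_x=\phi_xw_x(t)$. Using $2\phi_x\phi_{x'}=\phi_x^2+\phi_{x'}^2-(\phi_x-\phi_{x'})^2$ and $Rw(t)=r(t)$, we get, with Euclidean norms,
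\begin{equation}\label{eq:ims}
\delta\|u\|^2\le u^\top Ru\le\|u\|\,\|\phi r(t)\|+\frac B2\sum_{x,x'\in\xi}|u_x||u_{x'}|T_{xx'},\qquad
T_{xx'}=\psi(x-x')\frac{(\phi_x-\phi_{x'})^2}{\phi_x\phi_{x'}}.
\end{equation}
We bound the operator norm of $T$ by Schur's test with the function $a^{-d/2}$.

If $|x-x'|\le a(x)/2$, then $a(x')/a(x)\in[1/2,3/2]$ and
\[
T_{xx'}\le C\psi(x-x')\frac{|x-x'|^2}{a(x)^2}\le C\jb{x-x'}^{-d-\eta/2}a(x)^{-\eta/2}.
\]
By \eqref{eq:M}, these $x'$ contribute at most $CM_t\Lg(x-t)a(x)^{-\eta/2-d/2}\le CM_tL^{-\eta/4}a(x)^{-d/2}$ to the sum $\sum_{x'}T_{xx'}a(x')^{-d/2}$.

If $|x-x'|>a(x)/2$, let $a_+$ and $a_-$ be the larger and the smaller of $a(x)$ and $a(x')$. Then $a_+\le3|x-x'|$, so
\[
T_{xx'}\le Ca_+^{-2\sigma}(a_+/a_-)^\sigma=Ca(x)^{-\sigma}a(x')^{-\sigma}.
\]
These $x'$ contribute at most $Ca(x)^{-\sigma}\sum_{x'}\jb{x'-t}^{-d-\eta/2}\le CM_tL^{-\eta/2}a(x)^{-d/2}$.

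Thus $\|T\|\le CM_tL^{-\eta/4}$. Choose $L=(CB^2M_t)^{4/\eta}$, so that $\|T\|\le B^{-2}$. The last term in \eqref{eq:ims} is then at most $\delta\|u\|^2/2$, whence $\|u\|\le2B\|\phi r(t)\|$. Moreover, $\|\phi r(t)\|^2\le B^2L^{2\sigma}\sum_x\psi(x-t)\le M_t^k$. With the Cauchy--Schwarz inequality and \eqref{eq:M}, we conclude that
\begin{equation}\label{eq:weights}
\sum_{x\in\xi}w_x(t)^2\jb{x-t}^{d+\eta}\le M_t^k,\qquad\sum_{x\in\xi}|w_x(t)|\le M_t^k.
\end{equation}

\emph{Step 2: pointwise decay.} As $|g|\le B^2$, we may assume that $D=|s-t|\ge1$. Let $P$ be the coordinate projection on the points of $\xi$ that are closer to $s$ than to $t$, and let $P'=I-P$. The first group of points is at distance at least $D/2$ from $t$, and the second at distance at least $D/2$ from $s$. From $R=PR+RP'+P'RP-PRP'$ we obtain
\[
r(s)^\top w(t)=w(s)^\top Pr(t)+r(s)^\top P'w(t)+w(s)^\top(P'RP-PRP')w(t).
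\]
By \eqref{eq:weights}, the first two terms are bounded by $(M_sM_t)^kD^{-d-\eta}$. The third is bounded by $B\sum|w_x(s)|\psi(x-x')|w_{x'}(t)|$, where the sum is over the pairs $x,x'$ lying in different groups. The pairs with $|x-x'|\ge D/4$ again contribute at most $(M_sM_t)^kD^{-d-\eta}$.

In each remaining pair, both points are at distance at least $D/4$ from both $s$ and $t$. Let $n_x=\sum_{x'\in\xi}\psi(x-x')$. By the Cauchy--Schwarz inequality, these pairs contribute at most
\[
B\Big(\sum_{|x-s|\ge D/4}n_xw_x(s)^2\Big)^{1/2}\Big(\sum_{|x-t|\ge D/4}n_xw_x(t)^2\Big)^{1/2}\le(M_sM_t)^kD^{-d-3\eta/4}.
\]
Here we used \eqref{eq:weights} and the bound $n_x\le CM_s\Lg(x-s)$, together with its analogue at $t$. Since $M_s\le CM_t\Lg(s-t)$, we get $|g(s,t)|\le M_t^k\jb{s-t}^{-d-\eta/2}$, uniformly in $\theta$.

\emph{Step 3: dependence on $\theta$.} Call a kernel $F$ \emph{local} if $|F(s,t)|\le M_t^k\jb{s-t}^{-\beta}$ for some $k$ and some $\beta>d$. Define $(F\circ F')(s,t)=\sum_{x\in\xi}F(s,x)F'(x,t)$. If $F$ and $F'$ are local, then by \eqref{eq:M}, for $d<\beta'<\beta$,
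\[
|(F\circ F')(s,t)|\le CM_t^{2k+1}\int\jb{s-u}^{-\beta}\jb{u-t}^{-\beta}\Lg^{k+1}(u-t)\,du\le CM_t^{2k+1}\jb{s-t}^{-\beta'}.
\]
So $F\circ F'$ is local.

Let $J=K/\delta$. As $w_x(t)=g(x,t)$, we have $g=J-J\circ g=J-g\circ J$. After adjoining a unit $1$ to the associative product $\circ$, this says that $1-g$ is the inverse of $1+J$. Therefore
\[
g_\theta-g_{\theta'}=(1-g_\theta)\circ(J_\theta-J_{\theta'})\circ(1-g_{\theta'}).
\]
It follows that $(g_\theta-g_{\theta'})/\rho(\theta,\theta')$ is local, uniformly in $\theta$ and $\theta'$. In the $C^2$ case, $\partial g=(1-g)\circ\partial J\circ(1-g)$. Differentiating once more shows that all derivatives of $g$ of order at most two are finite sums of products of local kernels.
\end{proof}

\begin{lem}\label{l:add}
For finite $\xi$ and $z,z'\notin\xi$, with $M$ evaluated at $\xi\cup\{z,z'\}$ in the last two bounds,
\[
\|\ell(z;\xi)\|_*\le M_x(\xi\cup z)^k,\qquad
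\|D_{z'}\ell(z;\xi)\|_*\le M_x^k\jb{x-x'}^{-\beta},\qquad
\|D_{z'}g(s,t;\xi)\|_*\le(M_sM_t)^k\jb{t-x'}^{-\beta}.
\]
The first two bounds also hold with $m(x;\xi)$ or $v(x;\xi)$ in place of $\ell(z;\xi)$. If $M_0(\zeta)<\infty$, then $g$, $m$, $v$ and $\ell$ extend to all subsets of $\zeta$, with the same bounds and that of Lemma \ref{l:decay}. The extensions are continuous, in the norm $\|\cdot\|_*$, along any sequence of subsets of $\zeta$ that eventually agrees with its limit on each bounded set.
\end{lem}

\begin{proof}
Lemma \ref{l:decay} and \eqref{eq:M} give $\|m(t)\|_*+\|v(t)\|_*\le M_t^k$. Gaussian conditioning on one more observation gives
\[
D_{z'}g(s,t)=-\frac{g(s,x')g(x',t)}{1+g(x',x')},\qquad
D_{z'}m(t)=g(t,x')\,\frac{y_{x'}-m(x')}{1+g(x',x')}.
\]
As $g(x',x')\ge0$, the quantities $1/(1+g(x',x'))$ and $y_{x'}-m(x')$ have norm at most $M_{x'}^k\le(CM_t\Lg(t-x'))^k$. Lemma \ref{l:decay} gives the bounds for $g$, $m$ and $v$, after decreasing $\beta$.

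On the convex set $\{v\ge1/B\}$, the function $\Phi$ and its derivatives up to order three are bounded by a polynomial in $B$, $|e|$ and $v$. The chain rule gives the bound for $\ell$. With $F=(y_x-m(x),v(x))$, it also gives the bound for
\[
D_{z'}\ell=\int_0^1\nabla\Phi(F+hD_{z'}F)\cdot D_{z'}F\,dh.
\]

Finally, let two finite subsets of $\zeta$ agree on $[-r,r]^d$. Build each of them from their intersection, one point at a time. The corresponding values of $\ell(z;\cdot)$ differ in norm by at most $M_x(\zeta\cup z)^k\sum_{x'\in\zeta,\,|x'|>r}\jb{x-x'}^{-\beta}$, which tends to $0$ by \eqref{eq:M}. The same argument applies to $g$, $m$ and $v$. This Cauchy property gives the extensions and their continuity.
\end{proof}

The last two lemmas are standard arguments, Dudley's chaining and the expansion of an M-estimator, in the form that we need.

\begin{lem}\label{l:chain}
Let $\|G_\theta-G_{\theta'}\|_q\le Aq^k\rho(\theta,\theta')$ for all $q\ge2$, on a space of diameter at most $D$. Let $u_j=2^{-j}D$ for $j\geq 1$, let $\Theta_j$ be a $u_j$-net of cardinality $N(u_j)$, and let $\Theta_0=\{\theta_0\}$. Then
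\[
\Big\|\max_{\theta\in\Theta_J}|G_\theta-G_{\theta_0}|\Big\|_q\le2eAq^k\sum_{j=1}^Ju_j(1+\log N(u_j))^k.
\]
\end{lem}

\begin{proof}
Link each point of $\Theta_j$ to a point of $\Theta_{j-1}$ at distance at most $2u_j$. At each level, use $\|\max_{i\le N}|U_i|\|_q\le e\max_{i\le N}\|U_i\|_{q+\log N}$, and sum over the levels.
\end{proof}

\begin{lem}\label{l:M}
Let $C_n$ and $\bar C_n$ be random elements of $C^2(\Theta)$, with measurable minimizers $\hat\theta$ and $\bar\theta$. Assume that:
\begin{itemize}
\item[(a)] $\|\bar C_n-C_\infty\|_*\to0$ in probability, where $C_\infty$ has a regular minimum at $\theta^*$ with Hessian $H$;
\item[(b)] $\|\lambda(C_n-\bar C_n)\|_q\le Cq^kn^{-1/2}$ for all admissible $\lambda$ and $q\ge2$;
\item[(c)] $G_n=\sqrt n\,\nabla(C_n-\bar C_n)$ satisfies $G_n(\theta^*)\Rightarrow U$.
\end{itemize}
Then $\hat\theta$ and $\bar\theta$ tend to $\theta^*$ in probability, $\sqrt n(\hat\theta-\bar\theta)\Rightarrow-H^{-1}U$, and $n(\bar C_n(\hat\theta)-\bar C_n(\bar\theta))\Rightarrow U^\top H^{-1}U/2$.
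\end{lem}

\begin{proof}
Difference quotients of a function and of its first derivatives are admissible up to a constant factor. Lemma \ref{l:chain}, with the distance $|\theta-\theta'|$ and $J\to\infty$, therefore gives
\[
\Big\|\sup_\Theta|C_n-\bar C_n|\Big\|_2\le Cn^{-1/2},\qquad
\Big\|\sup_{|\theta-\theta^*|\le r}|G_n(\theta)-G_n(\theta^*)|\Big\|_2\le Cr.
\]
The first bound and (a) show that $\hat\theta$ and $\bar\theta$ tend to $\theta^*$. The second then gives $G_n(\hat\theta)=G_n(\theta^*)+o_p(1)$. With probability tending to one, both minimizers are interior, so that
\[
-G_n(\hat\theta)=\sqrt n\,\big(\nabla\bar C_n(\hat\theta)-\nabla\bar C_n(\bar\theta)\big)=(H+o_p(1))\sqrt n(\hat\theta-\bar\theta).
\]
This proves the first limit. The second follows from a second-order Taylor expansion of $\bar C_n$ at $\bar\theta$.
\end{proof}

\end{document}
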